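# A short proof that large mass monopoles converge to Dirac monopoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fadel proved that SU(2) monopoles of fixed charge and large mass on an asymptotically conical 3-manifold abelianize exponentially away from finitely many points, and converge there to a Dirac monopole. We give a short proof of the full theorem. The exponential decay comes from Stokes' theorem applied to one 2-form. The proof uses no bubbling analysis, no Uhlenbeck gauge fixing or compactness, and no Bochner inequality for the transverse fields. It also yields the quantization of the limiting energy, previously an input, and the optimal decay rate.

## 1. Introduction

### Setting

Let $X$ be a complete, connected, oriented, asymptotically conical (AC) 3-manifold with one end. Let $P\to X$ be an SU(2)-bundle and $E$ the associated $\mathbb C^2$-bundle. We use $\langle a,b\rangle=-2\operatorname{tr}(ab)$ and $\Delta=d^*d$. Let $G$ be the minimal positive Green function of $X$.

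A *monopole* is a smooth finite energy solution of $F_A=*\nabla_A\Phi$. Its *mass* $m>0$ and *charge* $k\in\mathbb Z$ are given by
$$
|\Phi|\to m\ \text{ uniformly at infinity},\qquad \int_X|\nabla_A\Phi|^2=4\pi km; \tag{1}
$$
see [F23]. Where $\Phi\ne0$ we put $\Psi=\Phi/|\Phi|$, and $\perp$ denotes the component orthogonal to $\Psi$.

Let $(A_n,\Phi_n)$ be monopoles of charge $k>0$ and masses $m_n\to\infty$. Set
$$
\mu_n=m_n^{-1}|\nabla_{A_n}\Phi_n|^2\,\mathrm{vol},\qquad u_n=m_n-|\Phi_n|,\qquad \widetilde\Phi_n=\Phi_n-m_n\Psi_n=-u_n\Psi_n .
$$
Since $\mu_n(X)=4\pi k$, a subsequence of $(\mu_n)$ converges against $C_c^0(X)$.

**Theorem.** *Suppose that $\mu_n\rightharpoonup\mu$. Then:*

**(0)** *$\mu=4\pi\sum_{p\in S}K_p\delta_p$ for a finite, possibly empty, set $S$ and positive integers $K_p$ with $\sum K_p\le k$. Moreover $S=\bigcap_N\overline{\bigcup_{n\ge N}\Phi_n^{-1}(0)}$.*

**(i)** *On each compact subset of $M=X\setminus S$ we have $\Phi_n\neq0$ for large $n$, and*
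$$u_n\to u=4\pi\sum_{p\in S}K_pG(\cdot,p)\quad\text{in }C^\infty_{\rm loc}(M).$$

**(ii)** *For every compact $K\subset M$ and $j\ge0$ there are $c,C>0$ such that, for large $n$,*
$$
m_n\|\nabla_{A_n}\Psi_n\|_{C^j(K)}+\|F_{A_n}^\perp\|_{C^j(K)}+\|(\nabla_{A_n}\Phi_n)^\perp\|_{C^j(K)}\le Ce^{-cm_n}.
$$
*The norms are defined using $\nabla_{A_n}$.*

**(iii)** *Along a further subsequence, and after gauge transformations on the sets of a compact exhaustion of $M$, the triples $(A_n,\Psi_n,\widetilde\Phi_n)$ converge smoothly to a triple $(A_\infty,\Psi_\infty,\Phi_\infty)$ on $P|_M$ with*
$$
|\Psi_\infty|=1,\qquad\nabla_{A_\infty}\Psi_\infty=0,\qquad\Phi_\infty=-u\Psi_\infty,\qquad F_{A_\infty}=-{*du}\,\Psi_\infty .
$$
*In particular $(A_\infty,\Phi_\infty)$ is a reducible monopole.*

**(iv)** *The limit has a Dirac singularity of charge $K_p$ at each $p\in S$. As $r=d(\cdot,p)\to0$,*
$$u=K_p/r+O(1),\qquad |F_{A_\infty}|=K_p/r^2+O(1).$$
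*The form $\langle F_{A_\infty},\Psi_\infty\rangle=-{*du}$ is determined by the cycle $\sum K_p\,p$. Once $\Psi_\infty$ is fixed, $A_\infty$ is determined up to adding a closed abelian 1-form.*

### Previous work

Parts (i)–(iv) are Theorem A of Fadel [F26], whose proof is the only one I know. Part (0) is due to Fadel and Oliveira [FO, Theorem 1.1]. They obtain it by extracting a cluster of Euclidean monopoles over each $p$, and show that $\mu(\{p\})/4\pi$ is the total charge of that cluster.

Theorem A of [F26] concerns subsequences satisfying the conclusions of [FO], which include $\mu_n\rightharpoonup\mu$. Its points and charges are therefore our $S$ and $K_p$, and the theorem above contains it. We neither use nor reprove the existence of the clusters. For higher-dimensional analogues see [Li] and [FO26].

The proof in [F26] starts from three results of [FO]: the concentration theorem, a mass-uniform $\varepsilon$-regularity theorem, and a lower bound for the Higgs field. It then uses:

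- a refined Bochner inequality to show that the density of $\mu_n$ tends to zero locally uniformly on $M$;
- Uhlenbeck gauges at scale $1/m_n$ to bound all derivatives polynomially;
- a second Bochner inequality, barriers and interpolation to obtain exponential decay;
- Uhlenbeck compactness to construct the limit.

### What is new

Our proof rests on one observation. Wherever $\Phi\ne0$ there is a 2-form $\tau$ with
$$
d\tau=|\Phi|\,|\nabla_A\Psi|^2\,\mathrm{vol},\qquad |\tau|\le\tfrac12|\nabla_A\Psi|^2 .
$$
By Stokes' theorem, a lower bound on $|\Phi|$ alone then forces exponential decay of $\nabla_A\Psi$ in $L^2$. No smallness of the curvature is needed. The lower bound comes from Green's formula and one scalar subsolution. A single linear bootstrap gives all higher estimates, together with local convergence of the connections.

Part (0) comes out as a consequence. The same identity also strengthens (ii), where [F26] leaves $c=c_{K,j}$ unspecified.

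**Complement.** *In (ii), every $0<c<\operatorname{dist}(K,S)$ is admissible for every $j$, where $\operatorname{dist}(K,\varnothing)=\infty$. In general $c=\operatorname{dist}(K,S)$ is not admissible.*

The ingredients have precedents.

- The form $\tau$ is the quadratic term in 't Hooft's electromagnetic tensor [H]. Taubes [T, §2c] bounds it by $|\nabla_A\Psi|^2$ when estimating the size of magnetic bags. I have not seen it used to prove exponential decay.
- Deducing decay from the growth of energy in balls, or from exponential weights [A], is classical. A perturbative argument of this type for monopoles, based on a Weitzenböck formula, appears in [B].
- Lemma 2 is modelled on the maximum principle arguments of Jaffe and Taubes [JT], which compare the curvature with $m^2-|\Phi|^2$.
- Formula (3) is [F23, Theorem 3.11]; we include its short proof. Potentials of the energy density are also used to control $|\Phi|$ in [Li].

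### Facts used

Besides (1) and elementary bundle theory, we use only the following linear facts. Note that $X$ has bounded curvature and positive injectivity radius.

**(G)** $G$ is symmetric, is the increasing limit of the Dirichlet Green functions $G_\Omega$ of a smooth exhaustion of $X$, and satisfies $0<G(x,y)\le C/d(x,y)$. See [F23, §2, in particular Corollary 2.9].

**(M)** If $Q\ge0$ and $\Delta Q\le\kappa Q$ on $X$, then $Q(x)\le C\|Q\|_{L^2(B_1(x))}$ with $C=C(X,\kappa)$. This is the local mean value inequality [GT, Theorem 8.17].

**(E)** Let $D=\Delta$ and $\ell=2$, or $D=d+d^*$ and $\ell=1$. For open sets $U'\Subset U''\Subset X$, $j\geq0$ and $2\le q<\infty$, the interior elliptic estimate [ADN] reads
$$\|f\|_{W^{j+\ell,q}(U')}\le C\big(\|Df\|_{W^{j,q}(U'')}+\|f\|_{L^2(U'')}\big).$$

Constants never depend on $n$, and we freely discard finitely many $n$.

## 2. The Higgs field is large away from finitely many points

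For a monopole write $\xi=\nabla_A\Phi$. The Bianchi identity gives $\nabla_A^*\xi=0$, so
$$\Delta|\Phi|^2=-2|\xi|^2. \tag{2}$$

**Lemma 1.** *We have*
$$
v_n:=\frac{m_n^2-|\Phi_n|^2}{2m_n}=\int_XG(\cdot,y)\,d\mu_n(y). \tag{3}
$$
*In particular $|\Phi_n|\le m_n$. The functions $u_n$ are bounded in $L^2_{\rm loc}(X)$ and converge as distributions to $u:=\int G(\cdot,y)\,d\mu(y)$.*

*Proof.* By (2), the function $v_n-\int_\Omega G_\Omega(\cdot,y)\,d\mu_n(y)$ is harmonic on $\Omega$ and equals $v_n$ on $\partial\Omega$. By (1) and the maximum principle it tends to $0$ as $\Omega$ exhausts $X$, with $n$ fixed. Monotone convergence gives (3).

For compact $K$, (G) gives $\sup_y\|G(\cdot,y)\|_{L^2(K)}<\infty$. So $v_n$ is bounded in $L^2(K)$ by Minkowski's inequality. Since $0\le u_n\le2v_n$, so is $u_n$. Hence $u_n-v_n=u_n^2/2m_n\to0$ in $L^1(K)$.

For a test function $\phi$, the potential $G\phi$ is continuous and vanishes at infinity. As $\mu_n(X)=4\pi k$, it follows that
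$$\int v_n\phi=\int G\phi\,d\mu_n\to\int G\phi\,d\mu=\int u\phi .\qquad∎$$

**Lemma 2.** *A monopole with $m\ge k\geq 1$ satisfies $|\nabla_A\Phi|\le Cm^2$ on $X$, with $C=C(X)$.*

*Proof.* In an oriented orthonormal frame, summing over repeated indices,
$$F_{ij}=\epsilon_{ijl}\xi_l,\qquad\nabla_i\xi_i=0,\qquad\nabla_i\xi_j-\nabla_j\xi_i=[F_{ij},\Phi].$$
Hence $\nabla_iF_{ij}=-[\xi_j,\Phi]$, and
$$
\nabla_i\nabla_i\xi_j=\nabla_i\nabla_j\xi_i+\nabla_i[F_{ij},\Phi]=\mathrm{Ric}_{jl}\,\xi_l+2[F_{ij},\xi_i]-[[\xi_j,\Phi],\Phi].
$$
Pair this with $\xi_j$. The last term contributes $|[\xi,\Phi]|^2\ge0$. The middle term contributes at most $12|\xi_1||\xi_2||\xi_3|\le4|\xi|^3$ in absolute value. Choosing $\kappa\ge0$ with $\mathrm{Ric}\ge-\kappa$, we get
$$\langle\nabla^*\nabla\xi,\xi\rangle\le4|\xi|^3+\kappa|\xi|^2 .$$
The smooth function $\sigma=(1+|\xi|^2)^{1/2}$ satisfies $|d\sigma|\le|\nabla\xi|$, so
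$$\Delta\sigma=\sigma^{-1}\big(\langle\nabla^*\nabla\xi,\xi\rangle-|\nabla\xi|^2+|d\sigma|^2\big)\le4|\xi|^2+\kappa\sigma .$$
By (2), adding $2|\Phi|^2$ cancels the quadratic term: $Q=\sigma+2|\Phi|^2$ satisfies $\Delta Q\le\kappa Q$. Now (M), (1) and $|\Phi|\le m$ give
$$|\xi|\le Q\le C(1+\sqrt{km}+m^2)\le Cm^2 .\qquad∎$$

**Lemma 3.** *There is $\varepsilon=\varepsilon(X)>0$ such that every point $p$ with $\mu(\{p\})<\varepsilon$ is the centre of a ball on which $|\Phi_n|\ge m_n/2$ for all large $n$.*

*Proof.* Let $r>0$, $x\in B_r(p)$ and $0<t<1$, and take $n$ large. Split the integral (3) at $x$ into the regions
$$d(x,y)<t/m_n,\qquad t/m_n\le d(x,y)<r,\qquad d(x,y)\ge r .$$
Use (G) on all three and Lemma 2 on the first. This gives, with $C_0=C_0(X)$,
$$
1-\frac{|\Phi_n(x)|^2}{m_n^2}=\frac{2v_n(x)}{m_n}\le C_0\Big(t^2+\frac{\mu_n(B_{2r}(p))}{t}+\frac{k}{m_nr}\Big).
$$
Fix $t$ with $C_0t^2\le1/4$ and put $\varepsilon=t^3$. If $\mu(\{p\})<\varepsilon$, choose $r$ with $\mu(\overline{B_{2r}(p)})<\varepsilon$. For large $n$ we then have $\mu_n(B_{2r}(p))<\varepsilon$, and the right side is at most $3/4$. ∎

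From now on define
$$S=\{p\in X:\mu(\{p\})\ge\varepsilon\},\qquad M=X\setminus S .$$
The set $S$ is finite because $\mu(X)\le4\pi k$.

## 3. The Stokes identity

Consider a monopole on an open set where $h=|\Phi|>0$. Take an orthonormal basis $e_1,e_2,e_3$ of $\mathfrak{su}(2)$ with $[e_1,e_2]=e_3$ and its cyclic permutations, and with $e_3=\operatorname{diag}(-\mathrm i/2,\mathrm i/2)$.

Let $L\subset E$ be the $(-\mathrm i/2)$-eigenline of $\Psi$. A local unit section $s$ of $L$ extends uniquely to an SU(2)-frame of $E$. In that frame
$$\Psi=e_3,\qquad A=a\,e_3+b^1e_1+b^2e_2$$
for real 1-forms $a,b^1,b^2$. The connection induced on $L$ by projection is $d-\frac{\mathrm i}2a$, so its first Chern form is $da/4\pi$.

Identify $e_3^\perp$ with $\mathbb C$ by $e_1\mapsto1$, $e_2\mapsto\mathrm i$. Then $[e_3,\cdot\,]$ is multiplication by $\mathrm i$. Put
$$b=b^1+\mathrm ib^2,\qquad d_a=d+\mathrm ia\wedge{},\qquad\tau=b^1\wedge b^2=\tfrac{\mathrm i}2\,b\wedge\bar b .$$
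Changing $s$ multiplies $b$ by a function of modulus one, so $|b|$ and $\tau$ do not depend on $s$. Since $\nabla_A\Psi=[A,e_3]$,
$$
\nabla_A\Psi=-\mathrm ib,\qquad(\nabla_A\Phi)^\perp=*F_A^\perp=-\mathrm ihb,\qquad|\nabla_A\Phi|^2=|dh|^2+h^2|b|^2 . \tag{4}
$$

**Lemma 4.** *The following hold:*
$$da=*dh-\tau, \tag{5}$$
$$d_ab=-\mathrm ih\,{*b},\qquad d_a{*b}=-2h^{-1}dh\wedge *b, \tag{6}$$
$$d\tau=h|b|^2\,\mathrm{vol},\qquad|\tau|\le\tfrac12|b|^2, \tag{7}$$
$$\Delta(m-h)=h|b|^2 . \tag{8}$$

*Proof.* The $e_3$-component of $F_A$ is $da+\tau$, and its transverse component is $d_ab$. So (5) and the first equation in (6) are the two components of $F_A=*\nabla_A\Phi$.

Apply $d_a$ to the first equation in (6) and divide by $\mathrm i$:
$$da\wedge b=-dh\wedge*b-h\,d_a{*b}.$$
By (5) and $\tau\wedge b=0$, the left side is $dh\wedge*b$. This gives the second equation in (6).

Next,
$$
d\tau=\tfrac{\mathrm i}2\big(d_ab\wedge\bar b-b\wedge\overline{d_ab}\big)=\tfrac h2\big({*b}\wedge\bar b+b\wedge*\bar b\big)=h|b|^2\,\mathrm{vol},
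$$
and $|\tau|\le|b^1||b^2|\le\frac12|b|^2$. Finally, applying $d$ to (5) gives (8). ∎

## 4. Local convergence

We add a subscript $n$ to the objects of Section 3 for $(A_n,\Phi_n)$. Thus $h_n=m_n-u_n$.

**Proposition 5.** *Each $p\in M$ is the centre of a ball $U\subset M$ on which, for large $n$, we have $h_n\ge m_n/2$ and there are unit sections $s_n$ of $L_n$ such that:*

1. *on each compact subset of $U$, every $C^j$ norm of $b_n$ is $O(e^{-cm_n})$ for some $c>0$;*
2. *$u_n\to u$ and $a_n\to a_\infty$ in $C^\infty_{\rm loc}(U)$, where $da_\infty=-{*du}$.*

*Proof.* Take $U=B_r(p)\subset M$ as in Lemma 3, with $r$ less than the injectivity radius.

*Step 1: decay in $L^2$.* Put $I(t)=\int_{B_t(p)}|b_n|^2$. By (7) and Stokes' theorem, for $0<t<r$,
$$
\frac{m_n}2I(t)\le\int_{B_t(p)}d\tau_n=\int_{\partial B_t(p)}\tau_n\le\frac12I'(t).
$$
So $e^{-m_nt}I(t)$ is nondecreasing. By (1) and (4), $I(r)\le16\pi k/m_n$. Therefore
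$$
\int_{B_t(p)}|b_n|^2\le\frac{16\pi k}{m_n}\,e^{-m_n(r-t)} . \tag{9}
$$

*Step 2: the gauge.* Choose $s_n$ parallel in $L_n$ along the geodesics from $p$. In normal coordinates this means $x^i(a_n)_i=0$, which implies
$$
(a_n)_l(x)=\int_0^1t\,x^i\,(da_n)_{il}(tx)\,dt . \tag{10}
$$
Let $B\Subset U$ be a ball centred at $p$, and let $2\le q<\infty$. The dilation $f\mapsto f(t\,\cdot)$ has norm at most $t^{-3/q}$ on $W^{j,q}(B)$, and $\int_0^1t^{1-3/q}dt<\infty$. Hence
$$\|a_n\|_{W^{j,q}(B)}\le C\|da_n\|_{W^{j,q}(B)} . \tag{11}$$

*Step 3: the bootstrap.* Call a sequence *$j$-bounded* if it is bounded in $W^{j,q}(B)$ for all such $B$ and $q$. Call it *$j$-small* if each of these norms is $O(e^{-cm_n})$, where $c>0$ may depend on $B$ and $q$.

By Hölder's inequality, a product of $j$-bounded sequences is $j$-bounded, and it is $j$-small if one factor is. Multiplication by $m_n$ preserves $j$-smallness. We prove by induction on $j$:
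$$
(H_j)\qquad b_n\text{ is $j$-small and }h_n/m_n\text{ is $j$-bounded.}
$$

Lemma 2 and (4) give $|b_n|\le Cm_n$ on $U$, so $\int_B|b_n|^q\le(Cm_n)^{q-2}\int_B|b_n|^2$. Together with (9) and $h_n\le m_n$, this proves $(H_0)$.

Assume $(H_j)$. We use the equations of Lemma 4 in turn.

- By (8), $\Delta u_n$ is $j$-small. By Lemma 1 and (E), $u_n$ is $(j+2)$-bounded, and hence bounded in $C^{j+1}_{\rm loc}(U)$. So $h_n/m_n=1-u_n/m_n$ is $(j+1)$-bounded, and $h_n^{-1}dh_n=-du_n/(m_n-u_n)$ is $j$-bounded.
- By (5), $da_n=-{*du_n}-\tau_n$ is $j$-bounded. By (11), so is $a_n$.
- By (6), the forms
$$db_n=-\mathrm ia_n\wedge b_n-\mathrm ih_n{*b_n},\qquad d{*b_n}=-(\mathrm ia_n+2h_n^{-1}dh_n)\wedge*b_n$$
are $j$-small. By (E), $b_n$ is $(j+1)$-small.

This proves $(H_{j+1})$. Sobolev embedding now gives assertion 1.

The induction also shows that $u_n$ is bounded in $C^\infty_{\rm loc}(U)$. It converges to $u$ as a distribution, so it converges smoothly. Then $da_n\to-{*du}$ smoothly by (5), and $a_n$ converges smoothly by (10). ∎

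## 5. Proof of the theorem

### Parts (0) and (i)

By Proposition 5, $\Phi_n$ eventually has no zeros on a given compact subset of $M$, and $u_n\to u$ in $C^\infty_{\rm loc}(M)$. Also, $|\nabla_{A_n}\Phi_n|^2=|du_n|^2+h_n^2|b_n|^2$ is locally bounded on $M$, uniformly in $n$. Dividing by $m_n$ shows that $\mu(M)=0$. Thus
$$\mu=4\pi\sum_{p\in S}K_p\delta_p,\qquad u=4\pi\sum_{p\in S}K_pG(\cdot,p)$$
for real numbers $K_p>0$ with $\sum K_p\le k$.

Let $\Sigma$ be a small geodesic sphere about $p\in S$. By (5), Proposition 5 and $\Delta u=\mu$,
$$
\deg L_n|_\Sigma=\frac1{4\pi}\int_\Sigma(-{*du_n}-\tau_n)\ \longrightarrow\ -\frac1{4\pi}\int_\Sigma*du=K_p . \tag{12}
$$
So $K_p$ is an integer, and $L_n|_\Sigma$ is nontrivial for large $n$. Then $L_n$ cannot extend over the ball bounded by $\Sigma$, so $\Phi_n$ has a zero in that ball. Since $\Sigma$ can be arbitrarily small, the zeros accumulate exactly on $S$.

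### Part (ii)

In the frames of Proposition 5, the connection forms of $A_n$ and the functions $h_n/m_n$ are bounded in $C^\infty_{\rm loc}$. So covariant $C^j$ norms are bounded by constant multiples of ordinary ones. The estimate follows from (4), assertion 1 of Proposition 5, and a finite cover of $K$.

### Part (iii)

It remains to patch the local limits. Cover $M$ by countably many balls $U_\alpha$ from Proposition 5, chosen together with a locally finite partition of unity $\chi_\alpha\in C_c^\infty(U_\alpha)$. Denote the sections by $s_{n,\alpha}$ and the 1-forms by $a_{n,\alpha}\to a_{\infty,\alpha}$.

On overlaps write $s_{n,\beta}=g_{n,\alpha\beta}\,s_{n,\alpha}$. Then
$$|g_{n,\alpha\beta}|=1,\qquad dg_{n,\alpha\beta}=\tfrac{\mathrm i}2(a_{n,\alpha}-a_{n,\beta})\,g_{n,\alpha\beta}.$$
So all derivatives of $g_{n,\alpha\beta}$ are locally bounded. Along a diagonal subsequence, $g_{n,\alpha\beta}\to g_{\alpha\beta}$ in $C^\infty_{\rm loc}$ for all $\alpha,\beta$.

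The cocycle condition and the displayed equations pass to the limit. They define a Hermitian line bundle $L_\infty\to M$ with local unit sections $s_\alpha$ and connection $d-\frac{\mathrm i}2a_{\infty,\alpha}$. On the SU(2)-bundle $L_\infty\oplus L_\infty^{-1}$ define, in the corresponding frames,
$$A_\infty=a_{\infty,\alpha}\,e_3,\qquad\Psi_\infty=e_3,\qquad\Phi_\infty=-u\,e_3 .$$
Since $da_{\infty,\alpha}=-{*du}$, these satisfy the equations in (iii).

Fix a compact set $K\subset M$. Let $T_{n,\alpha}:L_\infty\to L_n$ be the linear map over $U_\alpha$ that sends $s_\alpha$ to $s_{n,\alpha}$. For large $n$, the map $T_n=\sum_\alpha\chi_\alpha T_{n,\alpha}$ is defined on a fixed neighbourhood of $K$. There,
$$
T_ns_\beta=f_{n,\beta}\,s_{n,\beta},\qquad f_{n,\beta}=\sum_\alpha\chi_\alpha\frac{g_{\alpha\beta}}{g_{n,\alpha\beta}}\to1\quad\text{in }C^\infty_{\rm loc}.
$$
So $T_n/|T_n|$ is a unitary isomorphism near $K$ for large $n$. It extends uniquely to an SU(2)-isomorphism $L_\infty\oplus L_\infty^{-1}\to L_n\oplus L_n^\perp=E$, whose matrix in our frames tends smoothly to the identity. By Proposition 5, the pullbacks of $(A_n,\Psi_n,\widetilde\Phi_n)$ converge smoothly on $K$ to $(A_\infty,\Psi_\infty,\Phi_\infty)$.

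Every SU(2)-bundle over a 3-manifold is trivial. So we may fix one identification $L_\infty\oplus L_\infty^{-1}\cong E|_M$, which turns these isomorphisms into gauge transformations.

### Part (iv)

The first Chern form of $L_\infty$ is $-{*du}/4\pi$. By the last equality in (12), its degree on a small sphere about $p$ is $K_p$. This is the charge of the singularity.

The expansions follow from the Hadamard parametrix, which we recall. Let $\Theta$ be the volume density in normal coordinates at $p$, and let $f=\Theta^{-1/2}$. Then $f$ is smooth and $f=1+O(r^2)$. The formula $\Delta\phi(r)=-\phi''-(2/r+\partial_r\log\Theta)\phi'$ gives
$$\Delta(f/r)=4\pi\delta_p+(\Delta f)/r,\qquad\Delta r=-2/r+O(r).$$
So $H=f/r+\frac12(\Delta f)(p)\,r$ satisfies $\Delta H=4\pi\delta_p+O(1)$. Near $p$, the function $u-K_pH$ therefore has bounded Laplacian, and so is $C^1$. Hence
$$u=K_p/r+O(1),\qquad du=-K_p\,r^{-2}dr+O(1).$$
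Since $|F_{A_\infty}|=|du|$, both expansions follow.

The formula for $u$ shows that $-{*du}$ depends only on $\sum K_p\,p$. Finally, two connections for which $\Psi_\infty$ is parallel differ by $\theta\,\Psi_\infty$ for a real 1-form $\theta$. Their curvatures differ by $d\theta\,\Psi_\infty$, so they agree exactly when $\theta$ is closed.

This completes the proof of the theorem. ∎

## 6. The optimal rate

We now prove the Complement. Given $0<c<\operatorname{dist}(K,S)$, choose $\delta>0$ with $R=c+2\delta<\operatorname{dist}(K,S)$. Write $d_K=d(\cdot,K)$ and $N_t=\{d_K\le t\}$.

The set $N_R$ is compact in $M$, so (i) gives $u_n\le C_1$ there. Put $\lambda=m_n-C_1-1$, which is positive for large $n$. Then $h_n\ge\lambda+1$ on $N_R$. The Lipschitz function
$$\eta=\big(e^{2\lambda(R-d_K)}-1\big)_+$$
is supported in $N_R$ and satisfies $|d\eta|\le2\lambda(\eta+1)$ almost everywhere. By (7),
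$$
(\lambda+1)\int\eta|b_n|^2\le\int\eta\,d\tau_n=-\int d\eta\wedge\tau_n\le\lambda\int_{N_R}(\eta+1)|b_n|^2 .
$$
Using (1) and (4), we get $\int\eta|b_n|^2\le\lambda\int_{N_R}|b_n|^2\le C$. Therefore
$$\|b_n\|_{L^2(N_\delta)}\le Ce^{-(c+\delta)m_n}.$$

In the frames of Proposition 5, (6) is a linear system for $b_n$ whose zeroth order coefficients are $O(m_n)$ in every local $C^j$ norm. Apply (E) $j+2$ times with $q=2$, on shrinking balls inside $N_\delta$, and use $W^{j+2,2}\subset C^j$. Near each point of $K$ this gives
$$\|b_n\|_{C^j}\le Cm_n^{j+2}e^{-(c+\delta)m_n}.$$
The factor $e^{-\delta m_n}$ absorbs all powers of $m_n$, so (4) gives (ii) with the exponent $c$.

For sharpness, take the Prasad–Sommerfield monopoles of mass $m$ centred at $0\in\mathbb R^3$; see [T, (3.5)]. Here $S=\{0\}$ and
$$m|\nabla_A\Psi|=\frac{\sqrt2\,m^2}{\sinh(m|x|)}\ge m^2e^{-m|x|}.$$
So (ii) fails for $c=\operatorname{dist}(K,S)$. ∎
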